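\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hW}{\widehat{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Bruhat order on a Hermitian symmetric variety in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G/L$ be a Hermitian symmetric variety over an algebraically closed field of characteristic $2$, and let $B$ be a Borel subgroup of $G$.
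The closure order on the $B$-orbits in $G/L$ is known when $G$ is simply laced.
We give a non-recursive description in the remaining types $\mathbf B$ and $\mathbf C$.
In type $\mathbf C_n$ it involves two involutions in the Weyl group of type $\mathbf D_{n+2}$.
The same descriptions hold in every characteristic for the two non-symmetric families of spherical Levi subgroups.
As a consequence, the poset of $G/L$ in characteristic $2$ is the poset of the Langlands dual pair over $\mathbb C$.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\K$, with irreducible root system $\Phi$ and Weyl group $W$.
Choose a maximal torus $T$, a Borel subgroup $B\supseteq T$, and a maximal parabolic subgroup $P\supseteq B$ whose omitted simple root has coefficient $1$ in the highest root.
If $L\supseteq T$ is the Levi subgroup of $P$, we call $G/L$ a \emph{Hermitian symmetric variety}, whatever the characteristic.
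The group $B$ has finitely many orbits on $G/L$. Their \emph{Bruhat order} is given by $\cO'\leq\cO$ if $\cO'\subseteq\overline{\cO}$.

In characteristic different from $2$ the orbits were classified by Richardson and Springer \cite{RS2}.
Following Gandini and Maffei \cite{GM}, they can be written as $\cO(v,S)=Bv\exp(e_S)L/L$.
Here $v$ lies in the set $W^P$ of minimal coset representatives, $S$ is an orthogonal set of positive roots with $v(S)<0$, and $e_S$ is the sum of the corresponding root vectors.
Let $\sigma_S$ be the product of the reflections in the roots of $S$, and let $[w]^P\in W^P$ represent the coset of $w$.
Gandini and Maffei proved the conjecture of Richardson and Ryan that
\begin{equation}\label{eq:GM}
\cO(u,R)\leq\cO(v,S)\iff \sigma_{u(R)}\leq\sigma_{v(S)}\ \text{ and }\ [v\sigma_S]^P\leq[u\sigma_R]^P\leq u\leq v .
\end{equation}
They also observed that the poset of $\Sp_4/\GL_2$ changes in characteristic $2$.

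Characteristic $2$ was then studied by Carmassi \cite{Ca}, who proved \eqref{eq:GM} for simply laced $\Phi$.
In types $\mathbf B$ and $\mathbf C$ there are additional orbits. Carmassi parametrized the orbits in these types and computed their dimensions, but did not describe their order.
The purpose of this paper is to describe it.
For type $\mathbf C$, which is the main case, we need a definition. Throughout the paper $N=n+1$.

\begin{definition}\label{def:diagram}
A \emph{diagram} $x$ of size $n$ is a partition of $\{1,\dots,n\}$ into:
\begin{enumerate}
\item points labelled $+$ or $-$;
\item pairs $a<b$, each declared to be a \emph{dashed arc} or a \emph{solid arc};
\item one \emph{zigzag}, that is, a possibly empty sequence $(p_1,\dots,p_m)$ of distinct points with $p_t<p_{t+2}$ for $1\le t\le m-2$.
\end{enumerate}
Let $d_x^\pm(i)$ be the number of points labelled $\pm$ in $[1,i]$ plus the number of dashed arcs contained in $[1,i]$.

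Let $\hW$ be the Weyl group of type $\mathbf D_{n+2}$ with simple roots $\ep_0-\ep_1,\dots,\ep_n-\ep_N,\ \ep_n+\ep_N$.
Attach the root $\ep_a-\ep_b$ to a dashed arc and the root $\ep_a+\ep_b$ to a solid arc.
Put $p_0=0$, $p_{m+1}=N$ and
\[
\gamma_t=\ep_{p_t}+\ep_{p_{t+1}}\quad(0\leq t<m),\qquad
\gamma_m=\ep_{p_m}+(-1)^{d_x^+(n)}\ep_N .
\]
Let $\sigma_x\in\hW$ be the product of the reflections in the roots of the arcs and in the $\gamma_t$ with $t$ odd.
Define $\tau_x\in\hW$ in the same way with $t$ even.
\end{definition}

In each product the roots have disjoint supports, so $\sigma_x$ and $\tau_x$ are involutions.
Our main result is the following.

\begin{theorem}\label{thm:C}
Consider either the Hermitian symmetric variety of type $\mathbf C_n$ in characteristic $2$, or $\SO_{2n+1}/\GL_n$ in any characteristic.
There is a bijection $x\mapsto\cO_x$ from the diagrams of size $n$ to the Borel orbits, and
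\[
\cO_x\leq\cO_y\iff
\sigma_x\leq\sigma_y,\quad \tau_x\leq\tau_y,\quad\text{and}\quad d_x^\pm(i)\geq d_y^\pm(i)\ \text{ for both signs and all } i .
\]
\end{theorem}

The two involutions replace the single involution of \eqref{eq:GM}, and the numbers $d^\pm$ replace the two elements of $W^P$.
Proposition \ref{prop:dictionary} computes the diagram from Carmassi's parameters $(v,S)$, so the theorem also orders those parameters explicitly.

The answer in type $\mathbf B$ is much simpler.

\begin{theorem}\label{thm:B}
Consider either the Hermitian symmetric variety of type $\mathbf B_n$ in characteristic $2$, or $\Sp_{2n}/(\GL_1\times\Sp_{2n-2})$ in any characteristic.
The poset of Borel orbits is isomorphic to the set of the $3n^2$ triples
\[
(h,c,c),\quad (c,h,c),\quad (h,h,c)\qquad\text{with }1\leq c<h\leq 2n,\quad c+h>2n,
\]
ordered componentwise.
\end{theorem}

Together with the simply laced case, these results give a statement that is uniform in the type.

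\begin{theorem}\label{thm:dual}
Let $G/L$ be a Hermitian symmetric variety in characteristic $2$.
Let $G^\vee$ be a reductive group with the dual root system over any algebraically closed field, and let $L^\vee$ be its Levi subgroup corresponding to $L$.
Then the posets of Borel orbits on $G/L$ and on $G^\vee/L^\vee$ are isomorphic.
\end{theorem}

By Brundan \cite[Theorem 4.1]{Br}, the proper spherical Levi subgroups of a simple group are, in every characteristic and up to central isogeny, the Hermitian ones together with $\GL_n\subset\SO_{2n+1}$ and $\GL_1\times\Sp_{2n-2}\subset\Sp_{2n}$.
Hence \eqref{eq:GM} and Theorems \ref{thm:C} and \ref{thm:B} give the Bruhat order for all spherical Levi subgroups in all characteristics.

In characteristic different from $2$, the orbits on $\SO_{2n+1}/\GL_n$ were classified by Matsuki \cite{Ma}.
Our diagrams are a reformulation of his symbols: the odd and even terms of the zigzag are his letters $\mathrm X$ and $\mathrm Y$.
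We include a proof of the classification because we need it in characteristic $2$.
Pairs of Weyl group elements were used in a similar way by Colarusso and Evens \cite{CE} for the orbits on two flags and a line.
As in \cite{RS,GM,Ca}, our induction uses minimal parabolic subgroups.
However, the comparison with the standard order of \cite{RS}, on which the simply laced case in \cite{Ca} rests, is not available here: some orbits cannot be reached from the closed ones by minimal parabolics (Example \ref{ex}).
We therefore work downwards from the open orbit.

Section 2 fixes the notation, and Section 3 contains a criterion for recognizing a closure order.
Section 4 treats type $\mathbf B$.
Sections 5 and 6 describe the orbits on $\SO_{2n+1}/\GL_n$ and their order.
Section 7 transfers the result to type $\mathbf C$ and proves Theorem \ref{thm:dual}.

\section{Notations}

The characteristic of $\K$ is arbitrary unless we specify it.
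Inversion in $G$ identifies the poset of $B$-orbits on $G/L$ with the poset of $L$-orbits on the flag variety $\cB=G/B$, and we use the same symbols for both.
For a Levi subgroup $L$, this poset is unaffected by central isogenies and central tori.

The relative position of two flags is defined by $\pos(gB,g'B)=w$ if $g^{-1}g'\in BwB$.
A \emph{Schubert variety} is a set $\{F\in\cB\mid\pos(F,F')\leq w\}$, with $F'$ and $w$ fixed.
For a simple root $\alpha$, let $\pi_\alpha\colon\cB\to G/P_\alpha$ be the projection given by the minimal parabolic subgroup $P_\alpha$.
Its fibres are called \emph{$\alpha$-lines}, or simply \emph{lines}.

A basis $f_1,\dots,f_n$ is \emph{adapted} to a flag $F_1\subset\dots\subset F_n$ if $f_1,\dots,f_i$ span $F_i$ for all $i$. We put $F_0=0$.
The dual basis $z_1,\dots,z_n$ is a system of \emph{adapted coordinates}.
It remains adapted if we rescale $z_a$ or add to it a combination of the $z_b$ with $b>a$.
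For linear forms we write $z\wedge z'=z\otimes z'-z'\otimes z$.

In characteristic $2$, the polar form of a nondegenerate quadratic form in $2n+1$ variables has a one-dimensional radical.
Dividing by the radical gives Chevalley's \emph{special isogeny} $\SO_{2n+1}\to\Sp_{2n}$.
It is a bijective homomorphism and a homeomorphism.
It matches Borel subgroups, and it matches the Levi subgroups given by the same nodes of the two Dynkin diagrams.
It therefore identifies the corresponding posets of orbits.

\section{General results}

In the next proposition $L$ is any connected closed subgroup of $G$ with finitely many orbits on $\cB$.
For an orbit $\cO$, let $m_\alpha\cO$ be the dense orbit in $\pi_\alpha^{-1}\pi_\alpha(\cO)$.
We have $\cO\leq m_\alpha\cO$, and every $\alpha$-line that meets $\cO$ also meets $m_\alpha\cO$.

\begin{proposition}\label{prop:criterion}
Let $\preceq$ be a partial order on the orbits such that $\cO'\leq\cO$ implies $\cO'\preceq\cO$.
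Let $Y(\cO)$ be the union of the orbits $\cO'\preceq\cO$. Suppose that for every $\cO$:
\begin{enumerate}
\item[(a)] a line that has two points in $Y(\cO)$ is contained in $Y(\cO)$;
\item[(b)] if $m_\alpha\cO=\cO$, then $Y(\cO)$ is a union of $\alpha$-lines.
\end{enumerate}
Then $\preceq$ is the Bruhat order.
\end{proposition}

\begin{proof}
Let $\cO'\preceq\cO$. We prove $\cO'\leq\cO$ by descending induction on $\dim\cO'+\dim\cO$.
If $\cO'$ is open, then $\cO\preceq\cO'$ and the two orbits are equal.
Otherwise there is $\alpha$ with $m_\alpha\cO'\neq\cO'$, because a nonempty set that is a union of $\alpha$-lines for every $\alpha$ is all of $\cB$.

If $m_\alpha\cO'\preceq\cO$, induction gives $\cO'\leq m_\alpha\cO'\leq\cO$.
By (b), this covers the case $m_\alpha\cO=\cO$.

Suppose $m_\alpha\cO\neq\cO$.
Then $\cO'\preceq m_\alpha\cO$, so $\cO'\leq m_\alpha\cO$ by induction.
Since $\pi_\alpha$ is proper, it follows that $\pi_\alpha(\cO')\subseteq\pi_\alpha(\overline\cO)$.
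Thus the $\alpha$-line through a point $F\in\cO'$ contains a point $F'\in\overline\cO$.
If $F'=F$ we are done.
If not, the line lies in $Y(\cO)$ by (a), and again $m_\alpha\cO'\preceq\cO$.
\end{proof}

Property (a) will come from the following lemma.

\begin{lemma}\label{lem:curve}
Let $\varphi$ be a morphism from $\mathbb P^1$ to a flag variety, of degree at most $1$ with respect to each fundamental line bundle.
If $\varphi$ maps two points into a Schubert variety $Z$, then it maps $\mathbb P^1$ into $Z$.
\end{lemma}

\begin{proof}
Write $Z=\overline{BwB}/B$ for a suitable Borel subgroup, and let $u\not\leq w$.
By Deodhar's criterion \cite[Theorem 2.6.1]{BB}, there is a fundamental weight $\varpi$ such that $u\not\leq w$ modulo the stabilizer of $\varpi$.
The extremal Pl\"ucker coordinate indexed by $u\varpi$ then vanishes on $Z$ and has no zero on $BuB/B$.
So $Z$ is the common zero set of some sections of fundamental line bundles.
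A section of a line bundle of degree at most $1$ on $\mathbb P^1$ with two zeros is zero.
\end{proof}

We also need Proctor's description of the Bruhat order in type $\mathbf D$.
For $w\in\hW$ and $0\leq k,c\leq N$ put
\[
r^+_{kc}(w)=\#\{j\leq k\mid w(\ep_j)\in\{\ep_0,\dots,\ep_c\}\},\qquad
r^-_{kc}(w)=\#\{j\leq k\mid -w(\ep_j)\in\{\ep_0,\dots,\ep_c\}\}.
\]
For $k,c\leq n$, call $w$ \emph{$(k,c)$-empty} if there are no $j>k$ and $h>c$ with $w(\ep_j)=\pm\ep_h$.

\begin{theorem}[{\cite{Pr}, \cite[Theorem 8.2.8]{BB}}]\label{thm:proctor}
We have $w\leq w'$ in $\hW$ if and only if the following condition $C(k,c)$ holds for all $0\le k,c\le N$:
\begin{enumerate}
\item $r^-_{kc}(w)\leq r^-_{kc}(w')$ and $r^+_{kc}(w)\geq r^+_{kc}(w')$;
\item if $k,c\leq n$, both $w$ and $w'$ are $(k,c)$-empty, and $r^-_{kc}(w)=r^-_{kc}(w')$, then $r^-_{Nc}(w)\equiv r^-_{Nc}(w')\pmod 2$.
\end{enumerate}
\end{theorem}

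\section{The Bruhat order in the type B case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the special isogeny it is enough to treat $\Sp_{2n}/(\GL_1\times\Sp_{2n-2})$.
This is the variety of pairs $(D,D')$ of non-orthogonal one-dimensional subspaces of a symplectic space $V$.
Take a basis $e_1,\dots,e_{2n}$ with $(e_i,e_j)\neq0$ exactly when $i+j=2n+1$.
Let $V_j$ be the span of $e_1,\dots,e_j$, and let $B$ be the stabilizer of these subspaces.

Let $a,b,c$ be the least indices with $D\subseteq V_a$, $D'\subseteq V_b$ and $(D+D')\cap V_c\neq0$, and put $h=\max(a,b)$.
The pair $(D,D')$ is one of
\[
(\K g,\K f),\qquad(\K f,\K g),\qquad(\K g,\K(f+g)),
\]
where $f\in V_c\setminus V_{c-1}$, $g\in V_h\setminus V_{h-1}$ and $(f,g)=1$.
Here $c<h$, and such vectors exist exactly when $c+h>2n$.
Hence the triples $(a,b,c)$ that occur are those in the statement.

To see that each triple gives one orbit, we show that $B$ is transitive on the pairs $(f,g)$ with given $c$ and $h$.
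It is transitive on $V_h\setminus V_{h-1}$, so we may take $g=e_h$.
Put $k=2n+1-h\le c$ and normalize $e_k$ so that $(e_k,e_h)=1$. The coefficient of $e_k$ in $f$ is then $1$.
For $j<k$, the root subgroup that adds multiples of $e_j$ to $e_k$ fixes all the other $e_i$ with $i\leq h$.
So we may assume $f=e_k+f'$, with $f'$ in the span of $e_{k+1},\dots,e_c$.
If $c=k$, then $f'=0$. Otherwise the Borel subgroup of $\Sp(\langle e_k,e_h\rangle^\perp)$ moves $f'$ to $e_c$.

The pairs whose triple is componentwise at most $(a,b,c)$ form a closed set, in which the orbit $(a,b,c)$ is open.
It remains to see that this set is irreducible.
If $a\neq b$, it is open in $\mathbb P(V_a)\times\mathbb P(V_b)$.
If $a=b$, it is open in a $\mathbb P^1\times\mathbb P^1$-bundle over the irreducible variety of planes in $V_a$ that meet $V_c$ nontrivially.
\end{proof}

\section{The parametrization for $\SO_{2n+1}/\GL_n$}

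Let $U^+$ be a vector space, $U^-$ its dual, and $E=U^+\oplus U^-$, with projections $\pi^\pm$. Put
\[
\beta(f,g)=\langle\pi^+f,\pi^-g\rangle,\qquad q(f)=\beta(f,f).
\]
The polar form of $q$ is $(f,g)=\beta(f,g)+\beta(g,f)$, and $\beta(f,g)=(\pi^+f,g)$.

\begin{lemma}\label{lem:witt}
Let $\varphi\colon M\to M'$ be an isomorphism between subspaces of $E$ that preserves $\beta$ and maps $M\cap U^\pm$ onto $M'\cap U^\pm$.
Then $\varphi$ is the restriction of an element of $\GL(U^+)$.
\end{lemma}

\begin{proof}
The map $\varphi$ induces isomorphisms $\pi^\pm M\to\pi^\pm M'$ that preserve the pairing.
Choose bases $(u_i)_{i\in I}$ of $\pi^+M$ and $(u'_j)_{j\in J}$ of $\pi^-M$ with $\langle u_i,u'_j\rangle=\delta_{ij}$, where $I$ and $J$ may differ.
They extend to dual bases of $U^+$ and $U^-$, and so do their images.
Take the element that maps the first pair of dual bases to the second.
\end{proof}

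Now let $\dim U^+=N$ and fix $e\in E$ with $q(e)=1$.
The flag variety $\cB$ of $\SO(e^\perp)=\SO_{2n+1}$ consists of the chains $F=(F_1\subset\dots\subset F_n)$ of totally singular subspaces of $e^\perp$ with $\dim F_i=i$.
The stabilizer $L$ of $e$ in $\GL(U^+)$ is the Levi subgroup $\GL_n$ that preserves the two subspaces $U_0^\pm=U^\pm\cap e^\perp$.

To $F\in\cB$ we attach the following data on $F_n$:
\[
A=\beta|_{F_n},\qquad \xi=\beta(e,\cdot)|_{F_n},\qquad R^\pm=F_n\cap U^\pm .
\]
The form $A$ is alternating, $\beta(\cdot,e)=-\xi$ on $F_n$, and
\begin{equation}\label{eq:radical}
R^+\oplus R^-=\ker A\cap\ker\xi .
\end{equation}
The inclusion $\subseteq$ is immediate.
If $f$ lies in the right side, then $\pi^+f$ is singular and orthogonal to $e$ and to $F_n$.
As $F_n$ is maximal totally singular in $e^\perp$, we get $\pi^+f\in F_n$, which proves \eqref{eq:radical}.

We say that $F$ has \emph{type} $x$ if, in some adapted basis $f_1,\dots,f_n$ with coordinates $z_1,\dots,z_n$:
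\begin{enumerate}
\item[(i)] $R^+$ is spanned by the $f_a$ with $a$ labelled $+$ and the $f_b$ with $a<b$ a dashed arc;
\item[(ii)] $R^-$ is spanned by the $f_a$ with $a$ labelled $-$ and the $f_a-f_b$ with $a<b$ a dashed arc;
\item[(iii)] $\xi=z_{p_1}$, or $\xi=0$ if $m=0$, and
\[
A=\sum_{a<b\text{ solid}}z_a\wedge z_b+\sum_{t=1}^{m-1}z_{p_t}\wedge z_{p_{t+1}} .
\]
\end{enumerate}

The proof of the next result follows the reduction used in \cite{Ma}. The labelled points and dashed arcs form a clan in the sense of \cite{MO}.

\begin{proposition}\label{prop:types}
Every flag has a type. For every diagram $x$, the flags of type $x$ form one nonempty $L$-orbit $\cO_x$.
\end{proposition}

\begin{proof}
Put $R=R^+\oplus R^-$.
Choose an adapted basis that contains a basis of $R$, and let $C$ be the span of the other vectors.
By \eqref{eq:radical} we can treat $R$ and $C$ separately, each with its induced flag.

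For $R$ we use induction on the dimension.
Let $a$ be least with $R\cap F_a\neq0$, and let $f=u^++u^-$ span this space, with $u^\pm\in R^\pm$.
If $f\in R^\pm$, label $a$ with that sign, put $f_a=f$, and pass to a complement of $\K f$ that is the sum of its intersections with $R^+$ and $R^-$.
Otherwise let $b>a$ be least with $u^+\in F_b$.
Choose a linear form $\varphi$ that vanishes on $F_{b-1}$ and has $\varphi(u^+)=1$. The map
\[
g\mapsto\varphi(\pi^+g)u^+-\varphi(\pi^-g)u^-
\]
projects $R$ onto $\langle u^+,u^-\rangle$ and preserves $R^\pm$.
It sends $R\cap F_{b-1}$ into $\K f$, so it also preserves the flag.
Join $a$ and $b$ by a dashed arc, put $f_a=f$ and $f_b=u^+$, and pass to the kernel.

On $C$, Gaussian elimination gives adapted coordinates $y_a$ in which $A$ is a sum of terms $\pm y_a\wedge y_{a'}$ over disjoint pairs $\{a,a'\}$.
By \eqref{eq:radical}, at most one index $k$ is unpaired, and then $y_k$ occurs in $\xi$. In that case put $k'=N$ and $y_N=0$.
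Call $a$ \emph{marked} if $y_a$ occurs in $\xi$, and choose such coordinates with as few marks as possible.

No pair $a<a'$ has two marks, since adding a multiple of $y_{a'}$ to $y_a$ would remove one.
After rescaling, $\xi$ is the sum of the marked coordinates, and a marked index $a$ contributes $y_a\wedge y_{a'}$ to $A$.
Suppose that $a<b$ are marked and $a'>b'$.
Taking $y_a+y_b$ and $y_{b'}-y_{a'}$ in place of $y_a$ and $y_{b'}$ preserves the expression of $A$ and removes the mark at $b$, a contradiction.
So the marked indices $a_1<\dots<a_r$ satisfy $a_1'<\dots<a_r'$.
Take $(a_1,a_1',\dots,a_r,a_r')$ as the zigzag, omitting $a_r'$ if it is $N$, and take the unmarked pairs as solid arcs.
Then (iii) holds with $z_{a_j}=y_{a_j}+\dots+y_{a_r}$ and $z_a=\pm y_a$ for the other indices.

If $F$ and $F'$ have the same type, match their bases and fix $e$.
This gives an isomorphism $F_n\oplus\K e\to F_n'\oplus\K e$ that preserves $\beta$.
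The singular vectors of $F_n\oplus\K e$ are those of $F_n$, so its intersections with $U^\pm$ are $R^\pm$.
By Lemma \ref{lem:witt}, the two flags are conjugate under $L$.

Finally, given $x$, define $R^\pm$, $A$, $\xi$ on $\K^n$ by (i)--(iii).
Let $C$ be spanned by the $f_a$ with $a$ on a solid arc or on the zigzag.
One reads from (iii) that $C\cap\ker A\cap\ker\xi=0$.
Extend $A|_C$ to a bilinear form $A'$ on $C'=C\oplus\K e'$ by setting $A'(e',g)=-A'(g,e')=\xi(g)$ for $g\in C$, and $A'(e',e')=1$.
Identify $U^+$ with $R^+\oplus(R^-)^*\oplus C'$.
Embed $R^\pm$ in $U^\pm$ by inclusion, and embed $C'$ in $E$ by $g\mapsto g+A'(\cdot,g)$.
Then $\beta$ restricts to $A'$, extended by zero on $R^+\oplus R^-$.
Since $\GL(U^+)$ is transitive on $\{q=1\}$, we may assume that $e'$ maps to $e$.
The standard flag of $\K^n$ then maps to a flag of type $x$.
\end{proof}

We now realize $\sigma_x$ and $\tau_x$ as relative positions.
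Put $\widehat U^\pm=U^\pm\oplus\K f^\pm$ with $\langle f^+,f^-\rangle=1$, and $\widehat E=\widehat U^+\oplus\widehat U^-$.
The flag variety $\widehat\cB$ of $\SO(\widehat E)$ consists of the chains $M_0\subset\dots\subset M_n$ of totally singular subspaces with $\dim M_i=i+1$.
Of the two maximal totally singular subspaces containing $M_n$, let $M_N$ be the one that meets $\widehat U^+$ in even dimension.
We identify the Weyl group with $\hW$ so that $\ep_i$ is the weight of $M_i/M_{i-1}$, where $M_{-1}=0$.

Define two morphisms $j_\sigma,j_\tau\colon\cB\to\widehat\cB$ by
\[
(j_\sigma F)_i=\K f^-\oplus F_i,\qquad (j_\tau F)_i=\K(e+f^+-f^-)\oplus F_i\qquad(0\leq i\leq n).
\]
Fix $\zeta\in\K^*$ with $\zeta^2\neq1$, and let $\lambda\in\SO(\widehat E)$ act on $\widehat U^\pm$ by $\zeta^{\pm1}$.
From now on the letter $\omega$ stands for either $\sigma$ or $\tau$.

\begin{proposition}\label{prop:invariants}
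If $F$ has type $x$, then
\[
\dim(F_i\cap U^\pm)=d_x^\pm(i),\qquad \pos(j_\omega F,\lambda j_\omega F)=\omega_x .
\]
The data $d_x^\pm,\sigma_x,\tau_x$ determine $x$. In particular, $x\mapsto\cO_x$ is a bijection onto the set of orbits.
\end{proposition}

\begin{proof}
The first formula follows from (i) and (ii).

Put $M=j_\omega F$. Add to the adapted basis the generator $f_0$ of $M_0$ used above, with dual coordinate $z_0$.
The intersections $M_n\cap\widehat U^\pm$ are $R^\pm$, except that $M_n\cap\widehat U^-=R^-\oplus\K f_0$ for $\omega=\sigma$.
The form $\beta|_{M_n}$ is $A$ for $\omega=\sigma$ and $A+z_0\wedge\xi$ for $\omega=\tau$.
With $z_N=0$, it equals
\[
\sum_{a<b\text{ solid}}z_a\wedge z_b+\sum_t(z_{p_t}-z_{p_{t+2}})\wedge z_{p_{t+1}},
\]
where $0\le t<m$ runs over the odd values for $\sigma$ and the even values for $\tau$.
Let $\Gamma$ be the set of roots that defines $\omega_x$.
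Since $p_t<p_{t+2}$, an adapted change of coordinates turns $\beta|_{M_n}$ into the sum of the $z_a\wedge z_b$ with $\ep_a+\ep_b\in\Gamma$ and $a<b\leq n$.

We compare this with a model.
Choose a hyperbolic basis $e_a,e_a'$ $(0\leq a\leq N)$ of $\widehat E$ with $M_i=\langle e_0,\dots,e_i\rangle$ for $0\le i\le N$, and let $\widehat B$ be the stabilizer of $M$.
For $a\leq n$, put $\mu_a=1$ if $a$ is labelled $+$ or is the right end of a dashed arc, and $\mu_a=-1$ otherwise.
Put $\mu_N=-(-1)^{d_x^+(n)}$.
Then $\langle\gamma,\mu\rangle=-2$ for all $\gamma\in\Gamma$.
Let $V^\pm$ be spanned by the $e_a$ with $\mu_a=\pm1$ and the $e'_a$ with $\mu_a=\mp1$.
Note that $\dim(M_N\cap V^+)$ is even.
Let $u_\gamma$ denote the root subgroups and put $g=\prod_{\gamma\in\Gamma}u_{-\gamma}(1)$. This element fixes $V^+$.

The data of $M_n$ with respect to the decomposition $\widehat E=V^+\oplus gV^-$ can be computed separately on the support of each root.
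For $a<b\leq n$, a root $\ep_a-\ep_b$ gives $e_b\in V^+$ and $e_a\pm e_b\in gV^-$, and a root $\ep_a+\ep_b$ gives the form $\pm z_a\wedge z_b$.
A root $\ep_a\pm\ep_N$ gives a vector $e_a$ in the kernel of the form that lies in neither summand.
Any remaining index $a\leq n$ gives a vector of $V^+$ or of $gV^-$, according to the sign of $\mu_a$.
These are the data found above.
By Lemma \ref{lem:witt}, an isometry that fixes $M_0,\dots,M_n$ maps $(\widehat U^+,\widehat U^-)$ to $(V^+,gV^-)$.
It fixes $M_N$ by parity, so it lies in $\widehat B$.

Hence $\lambda$ is conjugate under $\widehat B$ to
\[
g\lambda_0g^{-1}=\Big(\prod_{\gamma\in\Gamma}u_{-\gamma}(1-\zeta^2)\Big)\lambda_0,
\]
where $\lambda_0$ is the diagonal element that acts on $V^\pm$ by $\zeta^{\pm1}$.
The rank one subgroups of the roots in $\Gamma$ commute, and $1-\zeta^2\neq0$.
So this element lies in $\widehat B\omega_x\widehat B$, which proves the second formula.

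Finally, forget signs and regard $\sigma_x$ and $\tau_x$ as matchings of $\{0,\dots,N\}$.
Their common edges are the arcs, and the signs in $\sigma_x$ tell which of these are solid.
The other edges form the path $0,p_1,\dots,p_m,N$.
The labels of the remaining points are read from $d_x^+$.
\end{proof}

\section{The Bruhat order on $\SO_{2n+1}/\GL_n$}

Write $x\preceq y$ for the condition on the right in Theorem \ref{thm:C}.
By Proposition \ref{prop:invariants} this is a partial order, and by semicontinuity $\cO_x\leq\cO_y$ implies $x\preceq y$.
We will check the two hypotheses of Proposition \ref{prop:criterion}.

For $1\leq i<n$, let $\hW_i$ be generated by $s_{\ep_i-\ep_{i+1}}$.
Let $\hW_n$ be generated by $s_{\ep_n-\ep_N}$ and $s_{\ep_n+\ep_N}$.
When $F$ moves along a line, both $j_\omega F$ and $\lambda j_\omega F$ move.
The next lemma is the key step: it allows us to keep the second flag fixed.

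\begin{lemma}\label{lem:key}
Let $x,y$ be diagrams with $d_x^\pm(k)\geq d_y^\pm(k)$ for both signs and all $k$.
Fix $1\leq i\leq n$, and let $\overline\omega$ be the longest element of the coset $\omega_y\hW_i$.
If $\omega_x\leq\overline\omega$, then $\omega_x\leq\omega_y$.
\end{lemma}

\begin{proof}
Put $I=\{i\}$ if $i<n$, and $I=\{n,N\}$ if $i=n$.
For $k\notin I$, condition $C(k,c)$ of Theorem \ref{thm:proctor} is unaffected when $w'$ is multiplied on the right by an element of $\hW_i$.
The only point to observe concerns the parity for $i=n$.
If $w'$ is $(k,c)$-empty, it maps both $\ep_n$ and $\ep_N$ into $\{\pm\ep_0,\dots,\pm\ep_c\}$, so changing both signs preserves $r^-_{Nc}(w')$ modulo $2$.
Similarly, for $c\notin I$, condition $C(k,c)$ is unaffected by multiplication on the left.

As $\omega_x$ and $\omega_y$ are involutions, we also have $\omega_x\leq\overline\omega^{-1}\in\hW_i\omega_y$.
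Therefore $(\omega_x,\omega_y)$ satisfies $C(k,c)$ whenever $k\notin I$ or $c\notin I$.
It remains to treat $k,c\in I$.
For any diagram and any $k\leq n$ we have
\begin{equation}\label{eq:diagonal}
r^+_{kk}(\sigma)=d^+(k)+d^-(k)+1,\qquad r^+_{kk}(\tau)=d^+(k)+d^-(k).
\end{equation}
Also $r^-_{kk}(\omega)$ is even for every $k$, because $\omega$ is an involution that sends no $\ep_j$ to $-\ep_j$.

\medskip\noindent\textbf{Case $i<n$.}
The inequality for $r^+_{ii}$ follows from \eqref{eq:diagonal}.
By evenness $r^-_{ii}=2\lceil r^-_{i-1,i}/2\rceil$, so the inequality for $r^-_{ii}$ follows from $C(i-1,i)$.

For the parity condition, consider a diagram whose involution $\omega$ is $(i,i)$-empty.
All the $N-i$ indices larger than $i$ are matched with indices at most $i$. Hence
\begin{equation}\label{eq:sum}
r^-_{ii}+r^+_{ii}=(i+1)-(N-i).
\end{equation}
We count the indices $j>i$ with $\omega(\ep_j)\in\{\ep_0,\dots,\ep_i\}$.
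They are the right ends of dashed arcs beyond $i$, together with $N$ if $d^+(n)$ is odd.
No point beyond $i$ is labelled, so there are $d^+(n)-d^+(i)$ such right ends.
The total is thus congruent to $d^+(i)$ modulo $2$, and
\begin{equation}\label{eq:parity}
r^-_{Ni}\equiv r^-_{ii}+(N-i)+d^+(i)\pmod 2 .
\end{equation}
Now suppose that $\omega_x$ and $\omega_y$ are both $(i,i)$-empty and have the same $r^-_{ii}$.
By \eqref{eq:diagonal} and \eqref{eq:sum}, the sum $d^+(i)+d^-(i)$ is the same for $x$ and $y$.
The hypothesis then forces $d_x^+(i)=d_y^+(i)$, and \eqref{eq:parity} gives the required congruence.

\medskip\noindent\textbf{Case $i=n$.}
For a diagram put $\rho=n+1-r^+_{nn}(\omega)$.
This number is odd exactly when $\gamma_m$ is one of the roots of $\omega$, that is, when $\omega$ is $(n,n)$-empty.
Put $\rho'=\rho-1$ if both $\rho$ and $d^+(n)$ are odd, and $\rho'=\rho$ otherwise.
Definition \ref{def:diagram} gives
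\[
r^-_{nn}=2\lfloor\rho/2\rfloor,\qquad r^-_{nN}=r^-_{Nn}=\rho',\qquad r^-_{NN}=2\lceil\rho'/2\rceil,
\]
\[
r^+_{nN}=r^+_{Nn}=n+1-\rho',\qquad r^+_{NN}=n+2-r^-_{NN}.
\]
By \eqref{eq:diagonal} we have $\rho_x\leq\rho_y$.
If $\rho_x=\rho_y$, then $d_x^+(n)=d_y^+(n)$, and all these numbers agree for $x$ and $y$.
If $\rho_x<\rho_y$, then $\rho'_x\leq\rho'_y$, which gives all the inequalities.
In this last case the parity condition is vacuous, since two different odd values of $\rho$ give different values of $r^-_{nn}$.
\end{proof}

\begin{theorem}\label{thm:orthogonal}
For $\SO_{2n+1}/\GL_n$ in any characteristic, $\cO_x\leq\cO_y$ if and only if $x\preceq y$.
\end{theorem}

\begin{proof}
Fix $y$, and let $Y$ be the union of the $\cO_x$ with $x\preceq y$.
Fix $1\leq i\leq n$, and let $\alpha$ be the simple root whose lines are obtained by varying $F_i$.
Let $\overline\sigma$ and $\overline\tau$ be as in Lemma \ref{lem:key}.
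That lemma and Proposition \ref{prop:invariants} give $Y=Z^+\cap Z^-\cap Z_\sigma\cap Z_\tau$, where
\[
Z^\pm=\{F\mid\dim(F_k\cap U_0^\pm)\geq d_y^\pm(k)\text{ for all }k\},\qquad
Z_\omega=\{F\mid\pos(j_\omega F,\lambda j_\omega F)\leq\overline\omega\}.
\]
The sets $Z^\pm$ are Schubert varieties, as $U_0^\pm$ are maximal totally singular subspaces of $e^\perp$.

Let $\ell$ be an $\alpha$-line, fix $F^\circ\in\ell$, and put $M=j_\omega F^\circ$.
The curve $j_\omega(\ell)$ lies in one fibre $Q$ of the projection from $\widehat\cB$ to the partial flag variety defined by $\hW_i$.
If $i<n$, then $Q\cong\mathbb P^1$ and $j_\omega\colon\ell\to Q$ is an isomorphism.
If $i=n$, then $Q\cong\mathbb P^1\times\mathbb P^1$ is the quadric surface in $\mathbb P(M_{n-1}^\perp/M_{n-1})$.
In that case $\ell$ is the smooth conic cut out by the three-dimensional subspace $((F^\circ_{n-1})^\perp\cap e^\perp)/F^\circ_{n-1}$, with orthogonals taken in $E$. So it has bidegree $(1,1)$.
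In both cases $j_\omega|_\ell$ has degree at most $1$ with respect to each fundamental line bundle of $\widehat\cB$.

For $F\in\ell$ put $w(F)=\pos(j_\omega F,\lambda M)$.
The flags $\lambda j_\omega F$ and $\lambda M$ both lie in the fibre $\lambda Q$, so
\begin{equation}\label{eq:coset}
\pos(j_\omega F,\lambda j_\omega F)\in w(F)\hW_i .
\end{equation}
The elements below $\overline\omega$ form a union of cosets $w\hW_i$.
Hence $Z_\omega\cap\ell=\{F\in\ell\mid w(F)\leq\overline\omega\}$ is the preimage under $j_\omega|_\ell$ of a Schubert variety.
By Lemma \ref{lem:curve}, each of $Z^+,Z^-,Z_\sigma,Z_\tau$ contains $\ell$ as soon as it contains two points of $\ell$.
This proves hypothesis (a) of Proposition \ref{prop:criterion}.

For (b), suppose $m_\alpha\cO_y=\cO_y$ and choose $\ell$ meeting $\cO_y$.
Then a general point $F$ of $\ell$ lies in $\cO_y$.
Since $F_i$ is general,
\[
d_y^\pm(i)=\max\big(d_y^\pm(i-1),\,d_y^\pm(i+1)-1\big)\ \text{ if }i<n,\qquad d_y^\pm(n)=d_y^\pm(n-1)\ \text{ if }i=n.
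\]
Thus the $i$-th inequality in the definition of $Z^\pm$ follows from the others, and $Z^\pm$ is a union of $\alpha$-lines.

On $Q$, the function $\pos(\cdot,\lambda M)$ takes its values in one coset $\hW_iw$.
It takes the shortest value at exactly one point.
It takes the longest value at the points that differ from this one in every factor $\mathbb P^1$.
Since $\ell$ maps onto each factor, $w(F)$ is longest in $\hW_iw(F)$ for general $F$.
By \eqref{eq:coset}, $\overline\omega$ is the longest element of $w(F)\hW_i$.
So $\overline\omega=w(F)w'$ with additive lengths, and every left descent of $w(F)$ is a left descent of $\overline\omega$.
It follows that $\overline\omega$ is longest in $\hW_i\overline\omega\hW_i$, and the elements below it form a union of double cosets.
The double coset of $\pos(j_\omega F,\lambda j_\omega F)$ is constant along every $\alpha$-line.
Hence $Z_\omega$ is a union of $\alpha$-lines.
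This proves (b), and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The Bruhat order in the type C case}

\begin{proof}[Proof of Theorems \ref{thm:C} and \ref{thm:dual}]
For $\SO_{2n+1}/\GL_n$, Theorem \ref{thm:C} is given by Proposition \ref{prop:invariants} and Theorem \ref{thm:orthogonal}.
In characteristic $2$, the special isogeny transfers it to $\Sp_{2n}/\GL_n$.

The two varieties in Theorem \ref{thm:C} come from dual pairs, as do the two varieties in Theorem \ref{thm:B}, and neither description involves the field.
This proves Theorem \ref{thm:dual} in types $\mathbf B$ and $\mathbf C$.
In the simply laced case the dual pair has the same root systems as $(G,L)$, and \eqref{eq:GM} holds in all characteristics by \cite{GM} and \cite[Section 4]{Ca}.
Types $\mathbf F_4$ and $\mathbf G_2$ have no Hermitian symmetric varieties.
\end{proof}

It remains to relate the diagrams to the parameters of \cite{Ca}.
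Assume that $\K$ has characteristic $2$, and take $\ep_a\pm\ep_b$ $(a<b)$ and $2\ep_a$ as the positive roots of $\Sp_{2n}$.
Let $v\in W^P$ and let $S$ be a set of positive roots with $v(S)<0$.
Carmassi calls $S$ \emph{admissible} if $S=X\sqcup Z$, where $X$ is orthogonal and every root of $Z$ has the form $2\ep_i$ with $\ep_i+\ep_j\in X$ for some $j>i$.
The orbits are parametrized in \cite[Section 6]{Ca} by a subfamily of these pairs $(v,S)$, the full admissible ones.

The roots in $\Gamma=-v(S)$ are positive.
Because $v(\ep_i-\ep_j)>0$ for $i<j$, every root of $-v(Z)$ has the form $2\ep_b$, with $\ep_a+\ep_b\in-v(X)$ for a unique $a<b$.
Attach to such a root the interval $[a,b]$, and attach to each root $2\ep_a\in-v(X)$ the interval $[a,a]$.
Distinct intervals have no endpoint in common.
Define a diagram $x(v,S)$ as follows.
\begin{enumerate}
\item An index $a$ that occurs in no root of $\Gamma$ is labelled with the sign of the root $v^{-1}(2\ep_a)$.
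\item Each root $\ep_a-\ep_b\in\Gamma$ gives a dashed arc.
\item List from left to right the intervals that are minimal under inclusion. Write $[a,a]$ as $a$, and write $[a,b]$ as $b,a$ if $a<b$. The resulting sequence is the zigzag.
\item Each root $\ep_a+\ep_b\in\Gamma$, $a<b$, whose indices were not used in the zigzag gives a solid arc.
\end{enumerate}
Both endpoints increase along the list in step 3, which gives $p_t<p_{t+2}$.

\begin{proposition}\label{prop:dictionary}
For every admissible pair we have $\cO(v,S)=\cO_{x(v,S)}$.
Consequently $\cO(u,R)\leq\cO(v,S)$ if and only if $x(u,R)\preceq x(v,S)$.
\end{proposition}

\begin{proof}
In characteristic $2$ we have $e^\perp=E_0\oplus\K e$, where $E_0=U_0^+\oplus U_0^-$ is symplectic.
Under the special isogeny, an isotropic flag $\overline F$ in $E_0$ corresponds to the flag $F$ with
\[
F_i=\{f+\sqrt{q(f)}\,e\mid f\in\overline F_i\}.
\]
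Identify $F_n$ with $\overline F_n$, and write $z^2$ for $z\otimes z$.
Then $R^\pm=\overline F_n\cap U_0^\pm$ and $\xi=\sqrt q$, and the symmetric form $\overline\beta=\beta|_{\overline F_n}$ equals $A+\xi^2$.
Thus condition (iii) is equivalent to
\begin{equation}\label{eq:symmetric}
\overline\beta=\sum_{a<b\text{ solid}}z_a\wedge z_b+\Theta(z_{p_1},\dots,z_{p_m}),\qquad
\Theta(y_1,\dots,y_m)=y_1^2+\sum_{t=1}^{m-1}y_t\wedge y_{t+1},
\end{equation}
where $y_t=0$ for $t>m$.

Put $g=v\exp(e_S)$.
The data of $\cO(v,S)$ are those of the standard flag with respect to the decomposition $E_0=gU_0^+\oplus gU_0^-$.
Here $gU_0^+=vU_0^+$, and $gU_0^-$ is the graph of the map $ve_Sv^{-1}\colon vU_0^-\to vU_0^+$.
After rescaling the basis, this gives (i) and (ii) for the labels and dashed arcs of $x(v,S)$, and
\[
\overline\beta=\sum_{\ep_a+\ep_b\in\Gamma,\ a<b}z_a\wedge z_b+\sum_{2\ep_b\in\Gamma}z_b^2 .
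\]

A non-minimal interval $[a,b]$ contains a minimal one $[c,k]$, with $a<c\leq k<b$. We have
\[
z_a\wedge z_b+z_b^2+z_c\wedge z_k+z_k^2=(z_a+z_c+z_k)\wedge z_b+z_c\wedge(z_k+z_b)+(z_k+z_b)^2,
\]
where $z_c$ is to be read as $0$ if $c=k$.
So an adapted change of coordinates removes the term $z_b^2$, and we may assume that all the intervals are minimal.

We now use the identities
\begin{align*}
\Theta(y_1,\dots,y_m)&=(y_1+y_2)^2+\Theta(y_2,\dots,y_m)\\
&=(y_1+y_3)^2+(y_1+y_3)\wedge(y_2+y_3)+\Theta(y_3,\dots,y_m),
\end{align*}
with $y_t=z_{p_t}$.
If the first interval is a point, then $p_1<p_2$, and the first identity is an adapted change of coordinates.
Otherwise $p_2<p_1<p_3$, and the second one is.
In each case we split off the terms of $\overline\beta$ that belong to the first interval.
By induction, $\overline\beta$ has the form \eqref{eq:symmetric} in suitable adapted coordinates.
\end{proof}

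\begin{example}\label{ex}
Neither involution can be omitted from Theorem \ref{thm:C}.
For $n=3$, consider the zigzag $(1,3,2)$.
It has the same $d^\pm$ and $\sigma$ as the diagram with solid arc $\{1,3\}$ and zigzag $(2)$.
It has the same $d^\pm$ and $\tau$ as the diagram with solid arc $\{2,3\}$ and zigzag $(1)$.

For $n=2$ there are $12$ diagrams. Let $y$ be the solid arc $\{1,2\}$.
The only diagrams strictly below $y$ are $++$ and $--$, which correspond to the conditions $F_2=U_0^+$ and $F_2=U_0^-$.
A minimal parabolic either fixes such an orbit or raises it to an orbit with zigzag $(2)$.
Hence $\cO_y$ is not closed, and yet it is not of the form $m_\alpha\cO$ for any smaller orbit $\cO$.
\end{example}

\begin{thebibliography}{99}

\bibitem{RS2} R.~W. Richardson and T.~A. Springer, \emph{Combinatorics and geometry of $K$-orbits on the flag manifold}, in Linear algebraic groups and their representations, Contemp. Math. 153, Amer. Math. Soc., 1993, 109--142.

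\bibitem{GM} J. Gandini and A. Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, J. Eur. Math. Soc. 22 (2020); arXiv:1708.05523.

\bibitem{Ca} M. Carmassi, \emph{The $B$-orbits on a Hermitian symmetric variety in characteristic $2$}, arXiv:2104.07315.

\bibitem{Br} J. Brundan, \emph{Dense orbits and double cosets}, in Algebraic groups and their representations (Cambridge, 1997), Kluwer, 1998, 259--274.

\bibitem{Ma} T. Matsuki, \emph{An example of orthogonal triple flag variety of finite type}, J. Algebra 375 (2013); arXiv:1011.6468.

\bibitem{CE} M. Colarusso and S. Evens, \emph{Orbits on a product of two flags and a line and the Bruhat order}, I and II; part II is arXiv:2606.30478.

\bibitem{RS} R.~W. Richardson and T.~A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990), 389--436.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

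\bibitem{Pr} R.~A. Proctor, \emph{Classical Bruhat orders and lexicographic shellability}, J. Algebra 77 (1982), 104--126.

\bibitem{MO} T. Matsuki and T. Oshima, \emph{Embeddings of discrete series into principal series}, in The orbit method in representation theory, Progr. Math. 82, Birkh\"auser, 1990, 147--175.

\end{thebibliography}
\end{document}
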